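# Unstructured Adiabatic Quantum Optimization: Optimality without Locating the Avoided Crossing

Claude

*Autonomous unpublished manuscript*

## Abstract

Adiabatic quantum optimization can minimize an $n$-bit Ising cost function in time $\mathrm{poly}(n)\,2^{n/2}$ if the position of its avoided crossing is supplied to exponential accuracy. Braida et al. proved this, showed that the position is NP-hard to approximate, and asked whether a purely adiabatic algorithm can do without it. We show that it can. We couple several copies of the problem Hamiltonian to ancilla qubits so that the unknown energy shifts of the two crossing levels cancel. The resulting Hamiltonian is stoquastic and linear in the problem Hamiltonian, and the evolution follows its ground state without intermediate measurements. The only precise input is the ground energy, which has polynomially many candidate values for an Ising Hamiltonian with bounded integer couplings. This gives a $\mathrm{poly}(n)\,2^{n/2}$ algorithm that needs no spectral information. Our theorem also removes the earlier spectral condition and shortens the evolution time, which we prove optimal up to a factor $O(n)$ for every spectrum in the earlier class. Finally, we show that if the ground energy is an unknown real number, no fixed collection of ground-state evolutions obeying the standard adiabatic condition retains the speed-up.

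## 1 Introduction

Adiabatic quantum optimization (AQO) seeks the minimum of a cost function by following the ground state of a slowly varying Hamiltonian [2]. The adiabatic model is polynomially equivalent to the circuit model [3], but that equivalence does not preserve quadratic speed-ups. It therefore does not tell us whether quantum minimum finding [7] has an adiabatic counterpart. For a cost function with two known values it does: one slows down at an avoided crossing whose position is known [4, 5].

Braida, Chakraborty, Chaudhuri, Cunningham, Menavlikar, Novo and Roland [1] treated much more general diagonal Hamiltonians $H_z$, along the path
$$-(1-s)|\psi_0\rangle\langle\psi_0|+sH_z,\qquad |\psi_0\rangle=|+\rangle^{\otimes n}.$$
For Ising Hamiltonians they obtained a running time $\mathrm{poly}(n)\,2^{n/2}$, nearly matching the lower bound of Ref. [6]. Their schedule must slow down at $s^*=A_1/(A_1+1)$, where $A_1$ depends on the entire spectrum and is needed to accuracy roughly $2^{-n/2}$. They proved that estimating $A_1$ is NP-hard already at inverse polynomial accuracy. They asked whether the speed-up can be obtained without a gate-based computer and without first solving a hard problem, and suggested adding qubits as one possible route.

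In this work we answer that question affirmatively. In our construction the energies of both crossing levels still depend on the whole spectrum. We arrange for them to depend on it in the same way, so that the crossing occurs at a known point.

The rest of this section fixes notation (Sec. 1.1), states the results (Sec. 1.2) and compares them with earlier work (Sec. 1.3). Sec. 2 develops the algorithm, Sec. 3 proves two lower bounds, and Sec. 4 lists open problems. The estimate of the adiabatic error is in the Appendix.

### 1.1 Preliminaries

**Notation:** We write $\|\cdot\|$ for the Euclidean and spectral norms, and $B^+$ for the pseudoinverse of $B$. Constants hidden in $O(\cdot)$ are absolute.

**The problem Hamiltonian:** Let $N=2^n$. The Hamiltonian $H_z$ is diagonal in the computational basis, with distinct eigenvalues $0\le E_0<\dots<E_{M-1}\le1$ and $M\ge2$. Let $\Omega_k$ be the set of strings of energy $E_k$, and let $|\omega_k\rangle$ be their uniform superposition. Put
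$$d_k=|\Omega_k|,\qquad p_k=d_k/N,\qquad \Delta_k=E_k-E_0,\qquad \Delta=\Delta_1 .$$
Then $|\psi_0\rangle=\sum_k\sqrt{p_k}\,|\omega_k\rangle$, and the target state is $|\omega_0\rangle$.

**Spectral parameters:** We use the parameters $A_1,A_2$ of Ref. [1] and one variant:
$$A_j=\sum_{k\ge1}\frac{p_k}{\Delta_k^{\,j}},\qquad \bar A_2=A_2+\frac{p_0}{\Delta^2}=\sum_{k\ge0}\frac{p_k}{\max\{\Delta,\Delta_k\}^2}.$$
Note that $A_1\Delta\le1$ and $1\le\bar A_2\le\Delta^{-2}$.

**The earlier running time:** Ref. [1] assumes
$$\sqrt{d_0/(A_2N)}<c\,\Delta \tag{1}$$
with $c\approx0.02$. Given $A_1$, its algorithm prepares $|\omega_0\rangle$ with fidelity $1-\varepsilon$ in time
$$O\!\left(\frac1\varepsilon\cdot\frac1{(A_1\Delta)^2}\sqrt{\frac{A_2N}{d_0}}\right). \tag{2}$$

**Adiabatic theorem:** We use the following case of Theorem 3 of Ref. [8]. Consider a linear interpolation traversed at constant speed in time $T$, starting in the ground state. Suppose that its endpoints differ in norm by at most $b$, and that its ground state is nondegenerate with gap at least $g$. Then, at all times, the projectors onto the evolved state and the ground state differ in norm by at most $(2b/g^2+7b^2/g^3)/T$.

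### 1.2 Summary of our results

We use $L\ge2$ registers of $n$ qubits, each with one flag qubit. Let $H_z^{(i)}$ and $P_i$ denote $H_z$ and $|\psi_0\rangle\langle\psi_0|$ acting on register $i$. Let $f_i=|1\rangle\langle1|$, $\bar f_i=|0\rangle\langle0|$ and $\sigma_x^i$ act on flag $i$, with the convention $f_0=\bar f_{L+1}=I$. The adiabatic Hamiltonian is
$$H(\nu)=\nu\bar f_1+\sum_{i=1}^Lf_i\big(H_z^{(i)}-E_0+\mu\big)-\kappa\sum_{i=1}^Lf_{i-1}\,\sigma_x^i\,\bar f_{i+1}\,P_i+2V, \tag{3}$$
where
$$V=\sum_{i=1}^L\bar f_i(I-P_i)+\sum_{i=1}^{L-1}\bar f_if_{i+1}.$$
The positive constants $\kappa$ and $\mu$ are fixed in Sec. 2. All off-diagonal entries of $H(\nu)$ are nonpositive, so it is stoquastic. It acts on the registers only through the two operators used in Ref. [1]. After a short initial ramp of $\kappa$, the only parameter that changes is the field $\nu$ on the first flag.

The mechanism is as follows. The registers behave as a stack, since each can be switched on only when the previous one is on. Virtual excursions into the registers lower the energy of the empty stack by an unknown amount, about $\kappa^2A_1$. Now suppose that register 1 holds a minimizer. The remaining registers then form another empty stack, whose energy is lowered in the same way. The two stacks differ only in their depth, so the two shifts first differ at order $\kappa^{2L}$. The levels therefore cross very near $\nu=0$. Lemma 10 proves this cancellation without a perturbative expansion.

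**Theorem 1 (Main result 1: AQO without $A_1$).** *Let $\varepsilon\in(0,1)$ and $L\ge2$. Suppose that we are given $E_0$ and numbers $d_-,d_+,A$ with*
$$1\le d_-\le d_0\le d_+\le N,\qquad A\ge\max\Big\{\bar A_2,\ \frac{d_+}{\varepsilon N}\Big\}.$$
*There are constants $\kappa,\mu\le1/4$ and a schedule for (3) with $|\nu|\le2$, all depending only on $n,L,\varepsilon,A,d_\pm$, such that:*

1. *The evolution starts in $|0\rangle^{\otimes L}|\psi_0\rangle^{\otimes L}$ and stays within distance $\sqrt\varepsilon$, up to a phase, of the unique instantaneous ground state.*
2. *The final state $\rho$ of register 1 satisfies $\langle\omega_0|\rho|\omega_0\rangle\ge1-\varepsilon$.*
3. *With $\Lambda=\ln\frac{2d_+}{\varepsilon d_-}$, the running time is*
$$T=O\!\left(\frac{\Lambda^2}{\sqrt\varepsilon}\,\sqrt A\,\Big(\frac N{d_-}\Big)^{\frac12+\frac1{4L-2}}\right).$$

*In particular, $L=\lceil n/8\rceil+1$ gives $T=O\big(\Lambda^2\varepsilon^{-1/2}\sqrt{AN/d_-}\big)$.*

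Condition (1) is not assumed. To compare with (2), fix $\varepsilon$, take $L=\lceil n/8\rceil+1$, and let the supplied bounds be correct up to constant factors. Then
$$T=O\Big(\sqrt{A_2N/d_0}+1/\Delta\Big). \tag{4}$$
Under (1) the first term dominates, so the factor $(A_1\Delta)^{-2}\ge1$ in (2) has disappeared. That factor is of order $n^2$ when $A_1=\Theta(1)$ and $\Delta=1/n$. Here each term of (3) has strength $O(1)$. Rescaling the whole Hamiltonian to unit norm would multiply $T$ by $O(L)$.

Crude bounds also suffice. Consider a satisfiable formula with $Q$ clauses, and let $H_z$ be the fraction of violated clauses, so that $E_0=0$. Take $d_-=1$, $d_+=N$ and $A=Q^2/\varepsilon$. For fixed $\varepsilon$, a single evolution of duration $O(n^2Q\,2^{n/2})$ then prepares the uniform superposition of all satisfying assignments. The schedule is the same for every such formula.

In general $E_0$ is unknown. Unlike $A_1$, however, it has few candidate values, and they can all be tried.

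**Corollary 2 (Minimization without spectral information).** *Suppose that the eigenvalues of $H_z$ are multiples of $1/Q$ for a known integer $Q$. There is a list of $n(Q+1)$ runs of (3), with parameters depending only on $n$ and $Q$, of total duration $O(Q^22^{n/2})$, such that the best measured string is a minimizer with probability at least $2/3$.*

The Ising Hamiltonians of Ref. [1] have $Q=O(n^2)$, so this settles the question posed there. Real couplings can be handled by rounding (Sec. 2.3).

Our lower bounds apply to all Hamiltonians of the form
$$H_D(t)+\sum_{i=1}^LC_i(t)\otimes H_z^{(i)},\qquad 0\le C_i(t)\le I. \tag{5}$$
The operators $C_i$ act on a finite-dimensional ancilla, and the driver $H_D$ acts on everything and has arbitrary norm. Both are continuous, piecewise continuously differentiable, and independent of the instance within the family considered. This form includes (3), the path of Ref. [1] and transverse-field annealing.

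**Theorem 3 (Main result 2: optimality for each spectrum).** *Suppose that $d_0\le\Delta^2A_2N$, which follows from (1). If an evolution (5) from a fixed initial state outputs a minimizer with probability at least $2/3$ for every permutation of the diagonal of $H_z$, then*
$$T\ge\frac1{35L}\sqrt{\frac{A_2N}{d_0}}.$$

Hence (4) is optimal up to a factor $O(n)$ for each such spectrum, even among non-adiabatic algorithms with the same number of registers.

The last result shows that information about $E_0$ cannot simply be dropped. Consider the instances
$$H_z=I-e|w\rangle\langle w|,\qquad w\in\{0,1\}^n,\quad e\in[1-\delta,1], \tag{6}$$
whose ground energy is known only to lie in $[0,\delta]$.

**Definition 4.** Fix $\Gamma\ge1$. A run of (5) *solves an instance (6) adiabatically* if:

- (a) its initial ground state is annihilated by every $C_i(0)$;
- (b) its gap $g(t)$ is positive, and $\|\dot H_D\|+\sum_i\|\dot C_i\|\le\Gamma g^2$ throughout;
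- (c) measuring register 1 of its final ground state gives $w$ with probability at least $2/3$.

**Theorem 5 (Main result 3: unknown ground energy).** *Let $0<\delta\le1/2$. Fix a finite list of runs of (5), each lasting at least unit time, with total duration $T$. If every instance (6) is solved adiabatically by at least one run, then*
$$T\ge\frac{\delta N}{192\,\Gamma L\ln(3N)}.$$

For constant $\delta$ and $\Gamma$, and $L=\mathrm{poly}(n)$, this is the cost of exhaustive search up to a factor $\mathrm{poly}(n)$.

### 1.3 Related work

The closest work is Ref. [1]. Villanueva, Najafi and Kappen [9] also showed that a schedule with a quadratic speed-up exists for a projector driver, and argued that finding it is intractable because it depends on the density of states. Jarret, Lackey, Liu and Wan [10] learn a schedule from computational basis measurements. For cost functions with constant gap, their running time is $N^{2/3}$ up to logarithms, and it reaches $\sqrt N$ when the excited energies are nearly equal. Given $E_0$, Theorem 1 attains the exponent $2/3$ with two registers and $3/5$ with three, without feedback. For two-valued cost functions, Dalzell, Yoder and Chuang [11] gave schedules that need only a lower bound on the number of solutions.

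Other routes are available if the model is relaxed. One can replace $H_z$ by the projector onto energies below a threshold and apply Ref. [4], but the device must then implement a nonlinear function of $H_z$. Cunningham and Roland [12] track adiabatic paths on a gate-based computer. Schmidhuber and Lloyd [13] give an adiabatic form of phase estimation, which could plausibly be used to locate the crossing through measurement and feedback.

Adiabatic linear system solvers [14, 15] could also be applied to $(H_z-E_0+\mu)^{-1}|\psi_0\rangle$. Their nearly linear dependence on the condition number comes from following an eigenvector in the middle of the spectrum, and the corresponding ground-state construction squares the gap. To our knowledge, no earlier algorithm achieves the quadratic speed-up without $A_1$ by following the ground state of a Hamiltonian linear in $H_z$.

Several of our tools are standard. The flags form a unary clock [16], local schedules originate in Refs. [4, 5], and resolvent recursions on trees go back at least to Ref. [17]. Lemma A1 uses the usual first-order correction to the adiabatic state, as in Ref. [8]. Theorem 3 applies the methods of Refs. [18, 19], and its bound has the form found by Ambainis for search with variable query times [20]. Theorem 5 is related to the known sensitivity of adiabatic search to control errors [21, 22]. It allows arbitrary drivers, ancillas and copies.

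## 2 Adiabatic optimization with a fixed avoided crossing

Under the hypotheses of Theorem 1, define
$$q=\min\Big\{\frac1{16},\Big(\frac{d_-}N\Big)^{\frac1{2L-1}}\Big\},\qquad \kappa=\sqrt{\frac qA},\qquad \mu=\kappa\sqrt{\frac{d_-}N},\qquad \varrho=\frac{d_+}{d_-}.$$
The analysis also uses $\tau=\kappa\sqrt{p_0}$, which the algorithm need not know. These definitions give
$$\kappa\le\tfrac14,\qquad \kappa^2\bar A_2\le q,\qquad \kappa q^{L-1/2}\le\mu,\qquad \mu\le\tau\le\min\{\sqrt\varrho\,\mu,\ \Delta/4\}. \tag{7}$$

### 2.1 Spectrum of the adiabatic Hamiltonian

We first restrict to an invariant subspace. The following lemma is proved in Appendix A-I.

**Lemma 6.** *For all $\nu$ and all $\kappa\in[0,1/4]$, $H(\nu)$ commutes with $V$. Its spectrum on $(\ker V)^\perp$ lies at least $3/4$ above its ground energy on $\ker V$.*

The kernel of $V$ is spanned by the states $|1^j0^{L-j}\rangle|z_1\rangle\cdots|z_j\rangle|\psi_0\rangle^{\otimes(L-j)}$. We identify it with $\mathcal F_L$, where
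$$\mathcal F_\ell=\bigoplus_{j=0}^{\ell}(\mathbb C^N)^{\otimes j}=\mathbb C|\varnothing\rangle\oplus\big(\mathbb C^N\otimes\mathcal F_{\ell-1}\big).$$
Here $|\varnothing\rangle$ is the state with $j=0$, which is our initial state. The hopping term of (3) appends $|\psi_0\rangle$ or contracts the last factor with $\langle\psi_0|$. Separating the first register gives
$$H(\nu)=K_L+\nu|\varnothing\rangle\langle\varnothing|\quad\text{on }\mathcal F_L,$$
where $K_0=0$ and
$$K_\ell=\begin{pmatrix}0&-\langle v|\\-|v\rangle&(H_z-E_0+\mu)\otimes I+I\otimes K_{\ell-1}\end{pmatrix},\qquad |v\rangle=\kappa|\psi_0\rangle|\varnothing\rangle. \tag{8}$$
The ground state of a matrix of this shape has a convenient parametrization.

**Lemma 7.** *Let*
$$J(\nu)=\begin{pmatrix}\nu&-\langle v|\\-|v\rangle&\beta+D\end{pmatrix}$$
*be real symmetric, with first basis vector $|\varnothing\rangle$ and $D\ge0$. Let $\Pi$ project onto $\ker D$, and assume $\gamma:=\|\Pi v\|>0$. For $y>0$ define*
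$$\nu(y)=\beta-y+\langle v|(D+y)^{-1}|v\rangle,\qquad G=0\oplus(D+y)^{-1},$$
$$|\Psi\rangle=|\varnothing\rangle+G|v\rangle,\qquad a=\|\Psi\|^{-1},\qquad |\phi\rangle=a|\Psi\rangle.$$
*Then:*

1. *The map $y\mapsto\nu(y)$ is a decreasing bijection from $(0,\infty)$ to $\mathbb R$, with derivative $-a^{-2}$.*
2. *The unique ground state of $J=J(\nu(y))$ is $\phi$. Its energy is $\lambda=\beta-y$, and the gap is at least $y$.*
3. *If $\xi\perp\phi$, then $(J-\lambda)G\xi=\xi$ and $\langle\xi|(J-\lambda)^+|\xi\rangle=\langle\xi|G|\xi\rangle$.*

*Proof.* Differentiation gives $d\nu/dy=-\|\Psi\|^2$. Also $\nu\to-\infty$ as $y\to\infty$, and $\nu\to+\infty$ as $y\to0$ because $\gamma>0$.

Direct multiplication gives $J\Psi=(\beta-y)\Psi$. By Cauchy interlacing, the second eigenvalue of $J$ is at least $\beta$. This proves part 2.

For part 3, write $\xi=\xi_0|\varnothing\rangle+\xi_\perp$. Then $(J-\lambda)G\xi=\xi_\perp-\langle v|G|\xi\rangle|\varnothing\rangle$. The condition $\langle\Psi|\xi\rangle=0$ says that $\xi_0=-\langle v|G|\xi\rangle$, so $(J-\lambda)G\xi=\xi$. Hence $G\xi$ and $(J-\lambda)^+\xi$ differ by a multiple of $\phi$, which is orthogonal to $\xi$. ∎

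Let $\lambda_\ell$ be the ground energy of $K_\ell$. By induction on $\ell$, Lemma 7 applies to (8) with
$$\beta=\mu+\lambda_{\ell-1},\qquad D=(H_z-E_0)\otimes I+I\otimes(K_{\ell-1}-\lambda_{\ell-1}),\qquad \gamma=\tau a_{\ell-1}.$$
Here $a_\ell>0$ is the overlap of $|\varnothing\rangle$ with the unique ground state of $K_\ell$, and $a_0=1$. Since $D\ge\Delta_k$ on $|\omega_k\rangle\otimes\mathcal F_{\ell-1}$, we have for every $y>0$
$$a^{-2}\le1+\kappa^2\sum_k\frac{p_k}{(\Delta_k+y)^2}\le1+q+\frac{\tau^2}{y^2}. \tag{9}$$

The matrix $K_{\ell-1}$ appears in $K_\ell$ a second time, as its compression to stacks of depth at most $\ell-1$. Therefore $\lambda_\ell\le\lambda_{\ell-1}$, and
$$y=\mu+\lambda_{\ell-1}-\lambda_\ell\ge\mu\qquad\text{at }\nu=0. \tag{10}$$

**Lemma 8.** *For $\ell\ge1$, the gap of $K_\ell$ is at least $\mu$. Moreover, $R_\ell=(K_\ell-\lambda_\ell)^+$ satisfies*
$$\langle\varnothing|R_\ell|\varnothing\rangle\le a_\ell^2/\mu,\qquad \|R_\ell|\varnothing\rangle\|\le a_\ell/\mu.$$

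*Proof.* The gap bound follows from (10) and Lemma 7(2). Apply Lemma 7(3) to $\xi=|\varnothing\rangle-a_\ell\phi$. Since $R_\ell\phi=0$ and $G|\varnothing\rangle=0$,
$$\langle\varnothing|R_\ell|\varnothing\rangle=a_\ell^2\langle\phi|G|\phi\rangle\le a_\ell^2/\mu.$$
The last claim follows from $R_\ell^2\le R_\ell/\mu$. ∎

From now on, the notation of Lemma 7 refers to $J(\nu)=H(\nu)$ on $\mathcal F_L$. In particular, $\gamma=\tau a_{L-1}$. Put
$$m=\|(I-\Pi)\phi\|.$$
The dynamics stays in the *symmetric sector*, the invariant subspace obtained from $\mathcal F_L$ by replacing each $\mathbb C^N$ with $\mathrm{span}\{|\omega_k\rangle\}$.

**Lemma 9.** *We have $\gamma^2\ge\mu^2/3$. For every $\nu$, we have $m\le\min\{1,3y/\mu\}$, and the gap of $H(\nu)$ in the symmetric sector is at least $\max\{y,\mu/4\}$. If $d_0=1$, this gap bound holds on all of $\mathcal F_L$.*

*Proof.* Applying (9) and (10) to $K_{L-1}$ gives
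$$\mu^2/\gamma^2\le(1+q)\mu^2/\tau^2+1\le3.$$
By Lemma 8,
$$1+\|D^+v\|^2\le1+\kappa^2A_2+\tau^2\|R_{L-1}|\varnothing\rangle\|^2\le1+q+\gamma^2/\mu^2\le9\gamma^2/\mu^2.$$
Now $m^2\le a^2(1+\|D^+v\|^2)$ and $a\le y/\gamma$, so $m\le3y/\mu$.

The projector $\Pi$ has rank one in the symmetric sector, and on all of $\mathcal F_L$ if $d_0=1$. For a unit vector $\xi\perp\phi$ in that space, it follows that $\|\Pi\xi\|^2\le1-\|\Pi\phi\|^2=m^2$. The nonzero eigenvalues of $D$ are at least $\min\{\Delta,\mu\}=\mu$. Hence
$$\langle\xi|G|\xi\rangle\le m^2/y+1/\mu\le4/\mu.$$
Parts 2 and 3 of Lemma 7 now give the gap bound. ∎

### 2.2 Fixing the position of the avoided crossing

For $0\le\ell\le L-1$ and $x>0$, define
$$h_\ell(x)=\langle\varnothing|(K_\ell-\lambda_{L-1}+x)^{-1}|\varnothing\rangle,$$
and set $h_{-1}=0$. Since $K_\ell\ge\lambda_{L-1}$, we have $0<h_\ell(x)\le1/x$ and $|h_\ell'(x)|\le1/x^2$. The next lemma contains the cancellation on which the algorithm rests.

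**Lemma 10.** *For all $y>0$,*
$$\nu(y)+y\ \le\ 3\mu+\tau^2h_{L-1}(y)\ \le\ \gamma^2\Big(\frac1y+\frac{10}\mu\Big).$$

*Proof.* The Schur complement formula applied to (8) gives
$$\frac1{h_\ell(x)}=x-\lambda_{L-1}-\kappa^2\sum_kp_k\,h_{\ell-1}(x+\mu+\Delta_k), \tag{11}$$
which also holds for $\ell=0$. The definition of $\nu(y)$ reads
$$\nu(y)=\mu+\lambda_{L-1}-y+\kappa^2\sum_kp_k\,h_{L-1}(y+\Delta_k).$$
Add (11) with $\ell=L-1$ and $x=y$. The unknown term $\lambda_{L-1}$ cancels, leaving
$$\nu(y)+\frac1{h_{L-1}(y)}=\mu+\kappa^2\sum_kp_k\big[h_{L-1}(y+\Delta_k)-h_{L-2}(y+\mu+\Delta_k)\big]. \tag{12}$$

To bound the terms with $k\ge1$, we claim that
$$0\le h_\ell(x)-h_{\ell-1}(x)\le\frac{\kappa q^{\ell-1/2}}{x^2}\qquad(1\le\ell\le L-1,\ \ x\ge\Delta). \tag{13}$$
Subtracting two instances of (11) gives
$$h_\ell(x)-h_{\ell-1}(x)=h_\ell(x)h_{\ell-1}(x)\cdot\kappa^2\sum_kp_k\,(h_{\ell-1}-h_{\ell-2})(x+\mu+\Delta_k).$$
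The product $h_\ell h_{\ell-1}$ is at most $x^{-2}$, and the argument of the $k$-th summand is at least $\max\{\Delta,\Delta_k\}$. For $\ell=1$, Cauchy–Schwarz bounds the remaining factor by $\kappa^2\sqrt{\bar A_2}\le\kappa\sqrt q$. For $\ell\ge2$, the induction hypothesis bounds it by $\kappa^2\bar A_2\cdot\kappa q^{\ell-3/2}\le\kappa q^{\ell-1/2}$. It is nonnegative in both cases, which proves (13).

By (13) and the bound on $h_{L-2}'$, the bracket in (12) is at most $(\kappa q^{L-3/2}+\mu)/\Delta_k^2$ for $k\ge1$. By (7), these terms together contribute at most
$$\kappa q^{L-1/2}+q\mu\le2\mu.$$
The term $k=0$ is at most $\tau^2h_{L-1}(y)$, and $1/h_{L-1}(y)\ge y$. This proves the first inequality.

For the second, Lemma 8 gives
$$h_{L-1}(y)\le\frac{a_{L-1}^2}y+\langle\varnothing|R_{L-1}|\varnothing\rangle\le a_{L-1}^2\Big(\frac1y+\frac1\mu\Big),$$
and Lemma 9 gives $3\mu\le9\gamma^2/\mu$. ∎

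We can now locate the transition. Let $W$ project onto $|\omega_0\rangle\otimes\mathcal F_{L-1}$, the subspace in which register 1 is on and holds the target state. Put $\nu_1=2\varrho\mu$.

**Lemma 11.**

1. *If $\nu\le-\nu_1$, then $y\ge|\nu|/4$ and $\|W\phi\|\le4\tau/|\nu|$.*
2. *If $\nu>3\mu$, then $\|(I-W)\phi\|\le2\tau/(\nu-3\mu)$.*

*Proof.* Let $y_0\ge\mu$ be the value of $y$ at $\nu=0$. For $\nu<0$, Lemma 7(1) and (9) give
$$|\nu|\le\int_{y_0}^y\Big(1+q+\frac{\tau^2}{x^2}\Big)dx\le2y+\frac{\tau^2}\mu\le2y+\varrho\mu.$$
Thus $y\ge|\nu|/4$ when $\nu\le-\nu_1$. Since $\|W\phi\|\le\|W\Psi\|\le\tau/y$, part 1 follows.

For part 2, we have $\|(I-W)\Psi\|^2\le1+\kappa^2A_2\le1+q$. The component of $\Psi$ along $|\omega_0\rangle|\varnothing\rangle$ is $\tau h_{L-1}(y)$. By Lemma 10, this is at least $(\nu-3\mu)/\tau$. Hence $a\le\tau/(\nu-3\mu)$, and the claim follows. ∎

The ground state therefore changes character in a window of width $O(\varrho\mu)$ around $\nu=0$, whatever the value of $A_1$.

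### 2.3 Adiabatic schedule and running time

The algorithm starts in $|\varnothing\rangle$ and has two stages.

1. With $\nu=-1$, raise the hopping coefficient in (3) linearly from $0$ to $\kappa$, in time $O(\varepsilon^{-1/2})$.
2. Raise $\nu$ from $-1$ to $\nu_f=7\mu\sqrt{\varrho/\varepsilon}$ according to
$$\frac{d\nu}{dt}=\alpha\,r(\nu),\qquad r(\nu)=\mu\,(\mu+|\nu|)\,\max\Big\{1,\frac{-\nu}{\nu_1}\Big\}^{1/2}, \tag{14}$$
where $\alpha$ is a sufficiently small constant times $\sqrt\varepsilon/\Lambda$.

Appendix A-III shows that this schedule takes time $O(\Lambda^2/(\sqrt\varepsilon\,\mu))$ and has the accuracy claimed in Theorem 1. We deduce the corollary here.

*Proof of Corollary 2.* Take $\varepsilon=1/3$, $A=3Q^2$ and $L=\lceil n/8\rceil+1$. This choice of $A$ is admissible because $\Delta\ge1/Q$. For each $j\in\{0,\dots,n-1\}$ and each $E\in\{0,1/Q,\dots,1\}$, run the algorithm with $d_-=2^j$, $d_+=2^{j+1}$, and $E$ in place of $E_0$. Measure register 1 after each run, and output the measured string of least energy.

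At least one pair $(j,E)$ satisfies the hypotheses of Theorem 1, and that run returns a minimizer with probability at least $2/3$. The other runs need not be adiabatic, and they cannot worsen the output. Each run takes time $O(Q\sqrt{N/2^j})$. Summing over $j$ and $E$ gives $O(Q^2\sqrt N)$. ∎

If $j$ is taken in decreasing order, a run with correct parameters is completed by time $O(Q^2\sqrt{N/d_0})$.

**Real couplings:** Suppose that $H_z$ is given as a sum of $b$ products of Pauli $\sigma_z$ operators with real coefficients, and let $\eta\in(0,1)$. Rounding each coefficient to the nearest multiple of $\eta/b$ changes every energy by at most $\eta/2$. After a shift and rescaling, Corollary 2 applies with $Q=O(b/\eta)$. It finds a string of energy at most $E_0+\eta$ in time $O(b^2\eta^{-2}2^{n/2})$. This string is an exact minimizer if $\eta<\Delta$. Thus every explicitly given local classical Hamiltonian with a known inverse polynomial lower bound on its gap is covered.

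## 3 Lower bounds

### 3.1 Optimality of the running time

We compare two instances that differ by exchanging the minimizers with other strings. Strings of low energy are chosen more often, since such exchanges are harder to detect.

*Proof of Theorem 3.* Write $E(z)$ for the energy of $z$. The numbers
$$\theta_z=\frac{d_0}{A_2N\,(E(z)-E_0)^2},\qquad z\notin\Omega_0,$$
lie in $[0,1]$ by hypothesis, and they sum to $d_0$. The vectors with these two properties form a polytope whose vertices are the indicators of $d_0$-element sets. Hence there is a random $d_0$-element set $Y$, disjoint from $\Omega_0$, with $\Pr[z\in Y]=\theta_z$.

Let $\sigma$ be an involution, determined by $Y$, that exchanges $Y$ with $\Omega_0$ and fixes all other strings. Let $\pi$ be an independent uniformly random permutation. Consider the instances
$$X=E\circ\pi,\qquad X'=E\circ\sigma\circ\pi.$$
Their sets of minimizers are disjoint. Replacing $\pi$ by $\sigma\circ\pi$ shows that $(X,X')$ and $(X',X)$ have the same distribution.

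The two problem Hamiltonians differ by $B-B'$, where
$$B=\sum_{z:\,X'(z)=E_0}\big(X(z)-E_0\big)|z\rangle\langle z|$$
and $B'$ is defined with $X$ and $X'$ interchanged. By the choice of $\theta_z$,
$$\mathbb E[B^2\mid\pi]\le\frac{d_0}{A_2N}\,I.$$
The state $\psi_X(t)$ of the algorithm on instance $X$ is determined by $\pi$. Therefore $\mathbb E\|B^{(i)}\psi_X\|\le\sqrt{d_0/(A_2N)}$, where the superscript indicates the register. By symmetry, the same bound holds for $B'$ and $\psi_{X'}$. The Schrödinger equation then gives
$$\mathbb E\Big|\frac d{dt}\langle\psi_X|\psi_{X'}\rangle\Big|\le\sum_{i=1}^L\mathbb E\Big(\|B^{(i)}\psi_X\|+\|B'^{(i)}\psi_{X'}\|\Big)\le2L\sqrt{\frac{d_0}{A_2N}}.$$

Initially the overlap is $1$. At time $T$, the output minimizes $X$ with probability at least $2/3$ in the state $\psi_X$, and with probability at most $1/3$ in the state $\psi_{X'}$. The overlap then has modulus at most $2\sqrt2/3$. The theorem follows because $(1-2\sqrt2/3)/2>1/35$. ∎

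### 3.2 Necessity of information about the ground energy

A successful run must spend a long time near the avoided crossing of the instance it solves. We show that, at any one time, it can be near the crossing for only a very narrow range of $e$.

*Proof of Theorem 5.* Place the runs consecutively on a time interval of length $T$. Let $H^\circ(t)$ be the Hamiltonian (5) for $H_z=I$, and let $\phi^\circ$ be any of its ground states. For the instance $(w,e)$, the Hamiltonian is $H^\circ-eC_w$, where
$$C_w=\sum_iC_i\otimes|w\rangle\langle w|^{(i)}\ge0.$$
Put $c_w=\langle\phi^\circ|C_w|\phi^\circ\rangle$, so that $\sum_wc_w\le L$.

Let $F=F(w,e,t)$ be the ground energy of $H^\circ$ minus that of $H^\circ-eC_w$. It is nondecreasing in $e$, and $ec_w\le F\le eL$. Suppose that $H^\circ-eC_w$ has a unique ground state $\phi$ and gap $g$. The energy of $\phi^\circ$ under this Hamiltonian exceeds its ground energy by $F-ec_w$, so
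$$1-|\langle\phi^\circ|\phi\rangle|^2\le F/g. \tag{15}$$
Let $\mathcal S$ be the set of triples $(w,e,t)$ with $0<F\le g/2$. We bound
$$\mathcal J=\sum_w\int_0^T\!dt\int_{1-\delta}^1\!de\ F\,\mathbf 1_{\mathcal S}$$
from above and from below.

**Upper bound:** The two eigenvalue equations give $F\langle\phi^\circ|\phi\rangle=e\langle\phi^\circ|C_w|\phi\rangle$. On $\mathcal S$, inequality (15), Cauchy–Schwarz and the Hellmann–Feynman formula yield
$$F^2/2\le c_w\langle\phi|C_w|\phi\rangle=c_w\,\partial_eF.$$
Thus $c_w>0$ and $F\le2c_w\,\partial_e\ln F$ on $\mathcal S$. For fixed $w$ and $t$ with $c_w>0$, monotonicity in $e$ gives
$$\int_{1-\delta}^1F\,\mathbf 1_{\mathcal S}\,de\le2c_w\ln\frac{F(w,1,t)}{F(w,1/2,t)}\le2c_w\ln\frac{3L}{c_w}.$$
The function $x\ln(3L/x)$ is concave and increasing on $[0,L]$. By Jensen's inequality, the sum over $w$ is at most $2L\ln(3N)$. Hence
$$\mathcal J\le2LT\ln(3N).$$

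**Lower bound:** We may assume $T\le N/200$, since otherwise the theorem holds. Call $w$ *exceptional* if, at the end of some run, measuring register 1 of $\phi^\circ$ gives $w$ with probability above $1/100$. There are at most $T$ runs, so at most $N/2$ strings are exceptional.

Fix a nonexceptional $w$, a value of $e$, and a run that solves this instance adiabatically. By condition (a), $F=0$ at the start of the run. By condition (c), at its end
$$|\langle\phi^\circ|\phi\rangle|\le\frac1{10}+\frac1{\sqrt3}<\frac1{\sqrt2},$$
so (15) gives $F/g>1/2$. By continuity, there is a time interval on which $F/g$ passes from $1/4$ to $1/2$ while staying between these values.

By Weyl's inequality and condition (b), $|\dot F|$ and $|\dot g|$ are at most $2\Gamma g^2$ almost everywhere. On this interval, therefore,
$$\Big|\frac d{dt}\frac Fg\Big|\le3\Gamma g\le12\,\Gamma F.$$
Integrating gives $\int F\,\mathbf 1_{\mathcal S}\,dt\ge1/(48\Gamma)$. We integrate over $e$ and sum over nonexceptional $w$ to obtain
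$$\mathcal J\ge\frac{\delta N}{96\,\Gamma}.$$
Comparing the two bounds proves the theorem. ∎

Definition 4 covers our own algorithm. On an instance (6) with $E_0$ known, take $d_\pm=1$, $A=4$ and $\varepsilon=1/3$, and lengthen the first stage to time $O(L)$. Lemmas 6, 9 and 11 then show that conditions (a)–(c) hold with $\Gamma=O(1)$. The difference between Theorems 1 and 5 is thus due to the information available about $E_0$.

## 4 Discussion

We have shown that ground-state adiabatic evolution gives a Grover-like speed-up for Ising optimization without any hard precomputation. The hardness results of Ref. [1] are unaffected, since our algorithm never evaluates $A_1$. Theorem 1 requires the ground energy instead, which the algorithm of Ref. [1] does not. For cost functions on a polynomial grid, this costs only a polynomial number of guesses. For black-box cost functions with real values, Theorem 5 shows that it is a real obstruction.

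Two practical limitations of unstructured adiabatic search remain. The projectors $P_i$ act on $n$ qubits, and the parameters must be realized to exponential precision. In particular, the copies of $H_z$ must agree to such precision. It would be interesting to obtain the same cancellation with a local stoquastic driver.

Several quantitative questions are also open. We do not know whether the exponent $\frac12+\frac1{4L-2}$ is the best possible with $L$ registers, or whether the factor $O(n)$ between (4) and Theorem 3 can be closed. Theorem 5 concerns runs fixed in advance, in which $H_z$ enters with nonnegative weights. We have not addressed adaptive runs or couplings of indefinite sign.

# Appendix

We first prove Lemma 6. We then derive an adiabatic error bound for the matrices of Lemma 7, and use it to prove Theorem 1.

## A-I Spectrum outside the kernel of $V$

*Proof of Lemma 6.* The terms of $V$ are commuting projectors, and each commutes with every term of (3). Indeed, $\bar f_i(I-P_i)$ has zero product, in either order, with $f_iH_z^{(i)}$ and with the $i$-th hopping term. Likewise, $\bar f_if_{i+1}$ has zero product with hopping terms $i$ and $i+1$. All other pairs commute factor by factor.

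Consider the eigenspace $V=j\ge1$, in a product basis that diagonalizes all $f_i$ and $P_i$. Extend the string of flags by a $1$ on the left and a $0$ on the right. It contains at most $j$ occurrences of $01$, and hence at most $j+1$ occurrences of $10$. A flag can be flipped only if it belongs to an occurrence of $10$. The hopping term therefore has absolute row sums, and so norm, at most $2\kappa(j+1)\le j$.

The terms containing $H_z$ are nonnegative. On this eigenspace, therefore,
$$H(\nu)\ge\min\{\nu,0\}+2j-j\ge\min\{\nu,0\}+1.$$
On $\ker V$, the trial states $|\varnothing\rangle$ and $|\omega_0\rangle|\varnothing\rangle$ show that the ground energy is at most $\min\{\nu,\mu\}\le\min\{\nu,0\}+1/4$. ∎

## A-II An adiabatic theorem for the sweep

We use the notation of Lemma 7 and put $u=1/y$. Primes denote derivatives with respect to $\nu$. By Lemma 7(1),
$$u'=u^2a^2=\frac1{y^2+\|y(D+y)^{-1}v\|^2}.$$
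The denominator increases with $y$. Hence $u$ is an increasing convex function of $\nu$, and
$$u'\le\min\{u^2,\gamma^{-2}\}. \tag{A1}$$

**Lemma A1.** *Let $r$ be positive, continuous and piecewise continuously differentiable, and put $\Theta=r\,u'\,m$. Evolve under $J(\nu)$ with $\dot\nu=\alpha r(\nu)$ across a compact interval $\mathcal I$, starting in the ground state. At all times, the distance between the evolved state and $\phi$ is, up to a phase, at most*
$$\alpha\left[2\sup_{\mathcal I}\Theta+\int_{\mathcal I}\Theta\,\Big(\frac{|r'|}r+7\,\frac{u'}u\Big)\,d\nu\right].$$

*Proof.* Replacing $J$ by $J-\lambda$ changes only a phase. The vector $\phi$ is real and normalized, so $\dot\phi\perp\phi$. By Lemma 7(3), the vector $\chi=G\dot\phi$ satisfies $(J-\lambda)\chi=\dot\phi$. Consequently,
$$\Big(i\frac d{dt}-(J-\lambda)\Big)(\phi+i\chi)=-\dot\chi.$$
By Duhamel's formula, the error is at most
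$$2\sup_{\mathcal I}\|\chi\|+\int_{\mathcal I}\|\chi'\|\,d\nu. \tag{A2}$$

We now compute $\chi$. Put $Z=yG$, $\bar Z=\langle\phi|Z|\phi\rangle$ and $\partial=u\,d/du$. We have $0\le Z\le I$, and $Z$ is the identity on $\ker D$. Therefore $\|(I-Z)\phi\|\le m$. Differentiation gives
$$\partial\Psi=Z\Psi,\qquad \partial Z=-Z(I-Z),\qquad \partial\ln u'=2(1-\bar Z)\in[0,2].$$
Let $\xi=\partial\phi=(Z-\bar Z)\phi$. This is the component of $(Z-I)\phi$ orthogonal to $\phi$, so $\|\xi\|\le m$. Since $G=uZ$ and $\dot\phi=(\dot u/u)\xi$, we obtain
$$\chi=\alpha\,r\,u'\,Z\xi,\qquad \|\chi\|\le\alpha\Theta.$$

Next, $\partial\bar Z=\langle\phi|\partial Z|\phi\rangle+2\|\xi\|^2$. The two terms have opposite signs, so $|\partial\bar Z|\le2m$. From
$$\partial\xi=(\partial Z)\phi-(\partial\bar Z)\phi+(Z-\bar Z)\xi$$
we get $\|\partial\xi\|\le4m$, and hence $\|\partial(Z\xi)\|\le5m$. Using $d/d\nu=(u'/u)\,\partial$, the product rule gives
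$$\|\chi'\|\le\alpha\Theta\Big(\frac{|r'|}r+(2+5)\frac{u'}u\Big).$$
Substituting into (A2) proves the lemma. ∎

## A-III Proof of Theorem 1

By Lemma 6, we may work on $\mathcal F_L$, and the ground state there is the unique ground state of (3). The field stays in $[-1,2]$, because
$$\nu_f=7\kappa\sqrt{\frac{d_+}{\varepsilon N}}\le7\kappa\sqrt A\le\frac74.$$

**The first stage:** On $\mathcal F_L$, the hopping operator is the sum of a partial isometry and its adjoint, so its norm is at most $2$. At $\nu=-1$, the ground energy is at most $-1$. The compression to $|\varnothing\rangle^\perp$ is at least $-2\kappa\ge-1/2$. By interlacing, the gap is at least $1/2$ throughout the ramp, and the initial ground state is $|\varnothing\rangle$. The adiabatic theorem of Sec. 1.1 shows that time $O(\varepsilon^{-1/2})$ keeps the error below $\sqrt\varepsilon/4$.

For the second stage, we apply Lemma A1 to the schedule (14). We bound its terms on all of $(-\infty,\nu_f]$, which contains the interval swept.

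**The region $-\nu_1\le\nu\le\nu_f$:** Here
$$\Theta=\mu^2u'm+\mu|\nu|u'm.$$
By (A1) and Lemma 9, the first term is at most $\mu^2/\gamma^2\le3$. For $\nu\le0$, convexity of $u$ and (10) give
$$|\nu|\,u'(\nu)\le u(0)-u(\nu)\le1/\mu,$$
so the second term is at most $1$. For $\nu\ge0$, Lemma 10 and (A1) give $\nu u'\le u+10/\mu$. Since $m\le\min\{1,3/(\mu u)\}$, the second term is then at most $13$. Thus $\Theta\le16$ throughout this region.

The variation of $\ln r$ over the region is
$$\ln(1+2\varrho)+\ln\big(1+7\sqrt{\varrho/\varepsilon}\big)=O(\Lambda).$$
For the variation of $\ln u$, we bound its two endpoint values. By (10), (A1) and Lemma 9,
$$u(\nu_f)\le\frac1\mu+\frac{3\nu_f}{\mu^2}\le\frac{22}\mu\sqrt{\frac\varrho\varepsilon}.$$
At $\nu=-\nu_1$ we have $y\ge\mu$, so Lemma 10 gives
$$y\le\nu_1+3\mu+\tau^2/\mu\le6\varrho\mu.$$
Hence $\ln u$ also varies by $O(\Lambda)$. This region contributes $O(\Lambda)$ to the integral in Lemma A1.

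**The region $\nu\le-\nu_1$:** Lemma 11 gives $u\le4/|\nu|$, and (14) gives $r\le2\mu|\nu|^{3/2}/\sqrt{\nu_1}$. By (A1),
$$\Theta\le ru^2\le\frac{32\mu}{\sqrt{\nu_1|\nu|}}\le16,\qquad \frac{|r'|}r+7\,\frac{u'}u\le\frac{30}{|\nu|}.$$
This region contributes $O(\mu/\nu_1)=O(1)$ to the integral.

**Accuracy:** The second stage therefore adds an error $O(\alpha\Lambda)$. Taking $\alpha$ to be a sufficiently small constant times $\sqrt\varepsilon/\Lambda$ makes this at most $\sqrt\varepsilon/4$. The state is then always within $\sqrt\varepsilon/2$ of the ground state, up to a phase, which proves part 1.

By (7), $\nu_f-3\mu\ge4\tau/\sqrt\varepsilon$. Lemma 11 then gives $\|(I-W)\phi\|\le\sqrt\varepsilon/2$ at $\nu=\nu_f$. The final state $\psi(T)$ thus satisfies $\|(I-W)\psi(T)\|\le\sqrt\varepsilon$, and
$$\langle\omega_0|\rho|\omega_0\rangle\ge\|W\psi(T)\|^2\ge1-\varepsilon.$$
This proves part 2.

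**Running time:** The second stage lasts at most
$$\frac1\alpha\int_{-\infty}^{\nu_f}\frac{d\nu}{r(\nu)}\le\frac{2+\ln(1+2\varrho)+\ln\big(1+7\sqrt{\varrho/\varepsilon}\big)}{\alpha\mu}=O\Big(\frac{\Lambda^2}{\sqrt\varepsilon\,\mu}\Big).$$
This bound also covers the duration of the first stage. Finally, the definition of $q$ gives
$$\frac1\mu=\sqrt{\frac{AN}{q\,d_-}}\le4\sqrt A\,\Big(\frac N{d_-}\Big)^{\frac12+\frac1{4L-2}},$$
which proves part 3. For $L=\lceil n/8\rceil+1$ we have $4L-2\ge n/2$, so $N^{1/(4L-2)}\le4$. This gives the last assertion of the theorem. ∎
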